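\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Stability for the\\ Multireference Alignment SDP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multireference alignment, one observes $N$ noisy cyclic shifts of an unknown
signal and seeks to undo the shifts. Bandeira, Charikar, Singer and Zhu proposed
a semidefinite program (SDP) for this task. Their stability theorem says that, at
high signal-to-noise ratio, its solution is close to the ground truth except with
probability $e^{-N+o(N)}$. We give a short, self-contained proof from one Gaussian
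integral and Hoeffding's averaging over matchings. The conclusion is stronger than
the original: the constant is the same, the term involving the norm of the signal
disappears, and the failure probability is at most $e^{1-N}$.
\end{abstract}

\section{Introduction}

Let $x\in\R^L$ be an unknown signal, and let $R_l$ be the orthogonal matrix that
shifts coordinates cyclically by $l\in\Z_L$. The data in multireference alignment
are
\begin{equation}\label{model}
y_i=R_{l_i}x+\xi_i,\qquad
\xi_i\sim\mathcal N(0,\sigma^2I_L)\ \text{i.i.d.},\qquad i=1,\dots,N,
\end{equation}
and the goal is to find $l_1,\dots,l_N$ up to a common shift. This is possible
only if $x$ differs from its own shifts, which is measured by the gap
\[
\Delta=\min_{s\neq0}\,\langle x,\,x-R_sx\rangle
      =\|x\|^2-\max_{s\neq0}\,\langle x,R_sx\rangle .
\]

Bandeira, Charikar, Singer and Zhu \cite{BCSZ} relaxed the quasi maximum
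likelihood estimator of the shifts to an SDP modeled on one for Unique Games
\cite{CMM}. For each pair of observations, a solution puts some weight
$D_{ij}\in[0,1]$ on incorrect relative shifts (Section~\ref{sec:sdp}). Their main
guarantee for the SDP, the stability theorem \cite[Theorem 4.2]{BCSZ}, states that
with probability $1-e^{-N+o(N)}$,
\begin{equation}\label{original}
\sum_{i,j}D_{ij}\le
\frac{(\|x\|+\sigma^2\sqrt L)\cdot12\log(eL)}{\Delta}\,N^2 .
\end{equation}

The difficulty is that the objective has $N^2$ pairwise terms but only $N$
independent noise vectors. The argument in \cite{BCSZ} splits the noise in each
term into three parts and bounds each by a maximum over shifts. It estimates two
conditional moments of these maxima, applies an inequality of Maurer \cite{Maurer}
row by row, and takes a union bound. It then removes the conditioning with the
$\chi^2$ bound of Laurent and Massart \cite{LM}.\footnote{Maurer's inequality is a
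lower tail bound, while \cite[Lemma E.2]{BCSZ} applies it to an upper tail, so
that step needs further justification. The proof given here does not use it.}

Later work on this relaxation has concentrated on tightness, which Bandeira, Khoo
and Singer \cite{BKS} conjectured to hold at a constant noise level. Cifuentes and
Li \cite{CL} recently used a dual certificate to prove exact recovery for fixed
$L$ when $\sigma^2\le(1-\eta)\Delta/(4\log N)$, under a comparability assumption
on the distances $\|x-R_sx\|$. Their result requires the relative noise level to
vanish as $N$ grows, so it does not contain (\ref{original}). We are not aware of
another proof of (\ref{original}).

\medskip
\noindent{\bf Contributions:} We prove (\ref{original}) without the term $\|x\|$,
and with failure probability at most $e^{1-N}$ for every $N$
(Theorem~\ref{thm:stability}). The simplification comes from leaving the
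correlations of each pair of observations in one piece. Their exponential moments
are then a single Gaussian integral, and one use of Markov's inequality replaces
the moment estimates, the conditioning and both concentration theorems. Other
choices of the two parameters in the proof give a better dependence on the noise
level (Corollary~\ref{cor:sharper}).

Three ingredients are borrowed. Comparing the solution with the ground truth
through the positivity constraints is the first step of \cite[Lemma 4.1]{BCSZ};
the pairwise margins that it produces also appear in \cite{CL}. Bounding a maximum
by a sum of exponentials is standard \cite[Section 2.5]{BLM}. Writing an average
over pairs as an average over matchings is due to Hoeffding
\cite[Section 5]{Hoeffding}. All three are carried out in full below.

\section{Semidefinite relaxation}\label{sec:sdp}

The quasi maximum likelihood estimator maximizes
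$\sum_{i,j}\langle R_{-l_i}y_i,R_{-l_j}y_j\rangle$ over all choices of shifts.
Index the rows and columns of $NL\times NL$ matrices by pairs
$(i,k)\in[N]\times\Z_L$, and put
\[
C_{ik;jl}=\langle R_{-k}y_i,R_{-l}y_j\rangle=\langle y_i,R_{k-l}y_j\rangle .
\]
The relaxation of \cite{BCSZ} is
\begin{equation}\label{sdp}
\begin{aligned}
\max_V\quad&\tr(CV)\\
\text{subject to}\quad
&\textstyle\sum_{k,l}V_{ik;jl}=1\ \text{ for all }i,j,\qquad
 V_{ik;il}=0\ \text{ for }k\neq l,\\
&V\ge0\ \text{ entrywise},\qquad V\succeq0 .
\end{aligned}
\end{equation}

Replacing $y_i$ by $R_{-l_i}y_i$ only relabels the variables of (\ref{sdp}) and
preserves the law of the noise. As in \cite{BCSZ}, we therefore take all the true
shifts to be zero, so that the $y_i$ are i.i.d.\ $\mathcal N(x,\sigma^2I_L)$. The
ground truth is then the feasible matrix $V^{int}_{ik;jl}=\delta_{kl}/L$, and the
deviation of a feasible $V$ from it is measured by
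\[
D_{ij}=\sum_{k\neq l}V_{ik;jl}.
\]

For $s\in\Z_L$, define the weight and the margin of the relative shift $s$ by
\[
p_{ij}(s)=\sum_{k-l=s}V_{ik;jl},\qquad
G_{ij}(s)=\langle y_i,\,y_j-R_sy_j\rangle .
\]
The constraints make each $p_{ij}$ a probability distribution on $\Z_L$, with
$p_{ii}(0)=1$ and $D_{ij}=\sum_{s\neq0}p_{ij}(s)$. Since $G_{ij}(0)=0$, every
solution $V$ of (\ref{sdp}) satisfies
\begin{equation}\label{basic}
\sum_{i\neq j}\sum_s p_{ij}(s)\,G_{ij}(s)=\tr(CV^{int})-\tr(CV)\le0 .
\end{equation}
We need nothing else about the SDP.

\section{Stability}\label{sec:stability}

Assume that $N,L\ge2$ and $\Delta>0$, as otherwise there is nothing to prove. If
$\sigma=0$, then $G_{ij}(s)\ge\Delta$ for $s\ne0$, and (\ref{basic}) forces all
$D_{ij}$ to vanish. So assume also that $\sigma>0$. The following lemma bounds the
exponential moment of one margin.

\begin{lemma}\label{lem:gauss}
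Let $y,z\sim\mathcal N(x,I_L)$ be independent, let $R$ be an orthogonal matrix,
and let $0<t\le1/4$. Then
\[
\E\,e^{-t\langle y,\,z-Rz\rangle}
\le\exp\bigl(3Lt^2-t(1-2t)\langle x,\,x-Rx\rangle\bigr).
\]
\end{lemma}

\begin{proof}
Put $A=I-R$. Since $R$ is orthogonal, $B:=A^TA=AA^T=A+A^T$ satisfies
$0\preceq B\preceq4I$. Let $M=I-t^2B$, so that $(1-4t^2)I\preceq M\preceq I$, and
let $b=(I-tA^T)x$. Integrating first in $y$ and then in $z$,
\begin{align*}
\E\,e^{-t\langle y,Az\rangle}
&=\E\,e^{-t\langle x,Az\rangle+t^2\langle z,Bz\rangle/2}\\
&=(2\pi)^{-L/2}\int_{\R^L}
   e^{-\langle z,Mz\rangle/2+\langle b,z\rangle-\|x\|^2/2}\,dz\\
&=(\det M)^{-1/2}\,e^{(\langle b,M^{-1}b\rangle-\|x\|^2)/2}.
\end{align*}
All these matrices commute, and $(I-tA)(I-tA^T)=M-t(1-2t)B$. As
$M^{-1}B\succeq B=A+A^T$,
\[
\langle b,M^{-1}b\rangle-\|x\|^2
=-t(1-2t)\langle x,M^{-1}Bx\rangle
\le-2t(1-2t)\langle x,Ax\rangle .
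\]
Finally, $(\det M)^{-1/2}\le(1-4t^2)^{-L/2}\le e^{3Lt^2}$, because
$-\log(1-u)\le3u/2$ for $0\le u\le1/4$.
\end{proof}

\begin{theorem}\label{thm:stability}
With probability at least $1-e^{1-N}$, every solution of (\ref{sdp}) satisfies
\[
\sum_{i,j}D_{ij}\le\frac{\sigma^2\sqrt L\cdot12\log(eL)}{\Delta}\,N^2 .
\]
In particular, (\ref{original}) holds.
\end{theorem}

\begin{proof}
Dividing the observations by $\sigma$ changes neither the solutions nor
$\Delta/\sigma^2$, so we may take $\sigma=1$. For $0<t\le1/4$, $\theta>0$ and
$i\neq j$, let
\[
W_{ij}=\max_{s\in\Z_L}\bigl(\theta\,\mathbf 1_{s\neq0}-t\,G_{ij}(s)\bigr),
\]
and let $\overline W$ be the average of these $N(N-1)$ variables. By
(\ref{basic}), and because an average is at most a maximum,
\begin{equation}\label{step1}
\theta\sum_{i,j}D_{ij}
\le\sum_{i\neq j}\sum_sp_{ij}(s)
   \bigl(\theta\,\mathbf 1_{s\neq0}-t\,G_{ij}(s)\bigr)
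\le N(N-1)\,\overline W .
\end{equation}

Let $m=\lfloor N/2\rfloor$. By symmetry, $m\overline W$ is the average of
$\sum_{r=1}^mW_{\pi(2r-1),\pi(2r)}$ over all permutations $\pi$ of $[N]$. For each
$\pi$ the $m$ summands are i.i.d., since they involve disjoint pairs of
observations. Convexity of the exponential thus gives
$\E\,e^{m\overline W}\le(\E\,e^{W_{12}})^m$, and by Markov's inequality,
\begin{equation}\label{step2}
\Pr(\overline W>u)\le\bigl(e^{-u}\,\E\,e^{W_{12}}\bigr)^m .
\end{equation}
Bounding the maximum by a sum and applying Lemma~\ref{lem:gauss} to each
$s\neq0$,
\begin{equation}\label{step3}
\E\,e^{W_{12}}\le1+(L-1)\exp\bigl(\theta+3Lt^2-t(1-2t)\Delta\bigr).
\end{equation}

Now take $t=1/(3\sqrt L)<1/4$ and $\theta=t\Delta/2=\Delta/(6\sqrt L)$. The
exponent in (\ref{step3}) is at most $1/3$, so $\E\,e^{W_{12}}\le2L\le L^2$. By
(\ref{step2}), $\overline W\le2\log(eL)$ except with probability
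$e^{-2m}\le e^{1-N}$. Substituting into (\ref{step1}) proves the theorem.
\end{proof}

Theorem~\ref{thm:stability} suggests taking
$\Delta/(\sigma^2\sqrt L\log(eL))$ as the signal-to-noise ratio. Unlike the ratio
in (\ref{original}), it does not change when $x$ and $\sigma$ are multiplied by a
common factor, or when a constant vector is added to $x$. Neither operation
affects the solutions of the SDP.

The parameters above were chosen to reproduce the constant in (\ref{original}).
Letting $t$ depend on $\Delta$ gives more.

\begin{corollary}\label{cor:sharper}
Let $\kappa=\Delta^2/(8\sigma^2\Delta+12\sigma^4L)$, and suppose that
$\kappa>\log L$. With probability at least $1-e^{1-N}$, every solution of
(\ref{sdp}) satisfies
\[
\sum_{i,j}D_{ij}\le\frac{3N^2}{\kappa-\log L}.
\]
\end{corollary}

\begin{proof}
Again let $\sigma=1$. Take $t=\Delta/(4\Delta+6L)\le1/4$ and
$\theta=\kappa-\log L$. Then $3Lt^2-t(1-2t)\Delta=-\kappa$, so (\ref{step3}) gives
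$\E\,e^{W_{12}}\le2<e$. Apply (\ref{step2}) with $u=3$, and then (\ref{step1}).
\end{proof}

For signals with $\Delta$ of order $L$, this extends the range in which the bound
is informative from $\sigma^2\lesssim\sqrt L/\log L$ to
$\sigma^2\lesssim\sqrt{L/\log L}$.

\section{Generalizations and Future Work}

The proof never uses $V\succeq0$, and it uses optimality only through
$\tr(CV)\ge\tr(CV^{int})$. The same bounds therefore hold for the linear program
obtained by dropping the semidefinite constraint. They also hold for the quasi
maximum likelihood estimator itself, for which $\sum_{i,j}D_{ij}$ counts the
misaligned ordered pairs.

Alignment over other finite groups is raised in \cite[Section 6]{BCSZ}.
Lemma~\ref{lem:gauss} allows any orthogonal matrix, so $\Z_L$ may be replaced by
any nontrivial finite group $\Gamma$ of orthogonal $d\times d$ matrices with
$d\ge2$, abelian or not. One writes $gh^{-1}$ in place of $k-l$ and takes
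$t=1/(3\sqrt d)$. Theorem~\ref{thm:stability} then holds with
$\sqrt d\,\log(e|\Gamma|)$ in place of $\sqrt L\,\log(eL)$.

Going further will probably require the semidefinite constraint. For a standard
Gaussian signal that is known to the estimator, Romanov, Bendory and Ordentlich
\cite{RBO} showed that the threshold for recovering a shift is
$\sigma^2\sim L/(2\log L)$. This is well beyond the range of
Corollary~\ref{cor:sharper}. It would be interesting to know how much of this gap
the SDP closes when $N$ is large. The tightness conjecture of \cite{BKS} is also
outside the reach of our argument.

\end{document}
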